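\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}

\title[Expansiveness and one-dimensional center]{Expansive partial hyperbolicity with one-dimensional center: nilmanifolds and the non-coherent case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every expansive partially hyperbolic diffeomorphism with one-dimensional center on a torus, or on any infranilmanifold, is topologically Anosov. On general manifolds we remove dynamical coherence from the hypotheses of a theorem of Sambarino and Vieitez.
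\end{abstract}

\maketitle

\section{Introduction}

Expansiveness and partial hyperbolicity are two ways of weakening the Anosov property. Sambarino and Vieitez \cite{SV} conjectured that, when the center is one-dimensional, the two together give back that property at the topological level. Here we prove their conjecture on all the manifolds known to carry Anosov diffeomorphisms, and on all manifolds of dimension at most four. We begin with the definitions.

Let $M$ be a closed connected manifold. A $C^1$ diffeomorphism $f:M\to M$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^{ss}\oplus E^c\oplus E^{uu}$ into nonzero bundles, a Riemannian metric and $0<\lambda<1$ such that
$$\|Df\,v^{ss}\|<\lambda\min\{1,\|Df\,v^c\|\},\qquad \max\{1,\|Df\,v^c\|\}<\lambda\|Df\,v^{uu}\|$$
for all unit vectors $v^*\in E^*_x$ and all $x\in M$. The strong bundles are tangent to invariant foliations $\cW^{ss}$ and $\cW^{uu}$. One calls $f$ \emph{dynamically coherent} if the same is true of $E^{cs}=E^{ss}\oplus E^c$ and $E^{cu}=E^c\oplus E^{uu}$. Coherence can fail already on $\T^3$ \cite{HHU}.

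The map $f$ is \emph{expansive} if there is $\alpha_0>0$ such that no two distinct points remain $\alpha_0$-close under all iterates. It has the \emph{pseudo orbit tracing property} (POTP) if pseudo orbits with small jumps are uniformly close to true orbits. The stable set $\cW^s(x)$ and the unstable set $\cW^u(x)$ consist of the points asymptotic to $x$ in the future and in the past. As in \cite{SV}, $f$ is \emph{topologically Anosov} if these sets are the leaves of two nontrivial, topologically transverse foliations of complementary dimensions.

\begin{theorem}\label{t.main}
Let $f:M\to M$ be expansive and partially hyperbolic with $\dim E^c=1$. Each of the following conditions implies that $f$ is topologically Anosov:
\begin{enumerate}
\item A finite cover of $M$ is homeomorphic to a nilmanifold (for instance, $M=\T^d$).
\item $f$ is chain recurrent (for instance, $\Omega(f)=M$).
\item The local stable sets of all periodic points have the same dimension.
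\item $\dim E^{ss}=1$ or $\dim E^{uu}=1$.
\item $\dim M\le 4$.
\item $f$ has the POTP.
\end{enumerate}
\end{theorem}

The main theorem of \cite{SV} consists of (2)--(6), with $\Omega(f)=M$ in (2), under the additional assumption of dynamical coherence. Our principal contribution is (1). It puts no restriction on the dimension, the recurrence or the homotopy class of $f$, and it yields a version of the Franks--Manning theorem \cite{F,Ma}.

\begin{corollary}\label{c.conj}
An expansive partially hyperbolic diffeomorphism with one-dimensional center on a torus or a nilmanifold is conjugate to a hyperbolic automorphism.
\end{corollary}

For expansive homeomorphisms with the POTP, this conclusion is known on tori \cite{H1} and on nilmanifolds (see \cite{D}). In our setting the POTP is what has to be proved.

A diffeomorphism is \emph{quasi-Anosov} if every nonzero tangent vector has an unbounded orbit under $Df$. Franks and Robinson \cite{FRo} found such a map which is not Anosov. Ma\~n\'e and Hiraide asked whether this can happen on $\T^d$; see \cite{RUV}, where it is ruled out for $d=3$. The next statement rules it out for every $d$ within our class.

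\begin{corollary}\label{c.qa}
A quasi-Anosov partially hyperbolic diffeomorphism with one-dimensional center which satisfies one of the conditions of Theorem \ref{t.main} is Anosov.
\end{corollary}

As discovered in \cite{SV}, the obstruction is the coexistence of an attracting set $\cA$ with expanding center and a repelling set $\cR$ with contracting center. Their periodic points have opposite indices, so Lefschetz numbers only detect the difference of the two counts. We show that the leading eigenvalues of the Conley indices of the two sets lie in degrees where they cannot cancel. On a nilmanifold we apply this to the bounded orbits of a lift of $f$.

We do not settle the conjecture on arbitrary manifolds. By Theorem \ref{t.main}, a counterexample needs both strong bundles of dimension at least two, and a manifold which is not homeomorphic to an infranilmanifold.

\section{Proof of Theorem \ref{t.main} and its corollaries}

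From now on $f$ is expansive and partially hyperbolic with $\dim E^c=1$. We put $s=\dim E^{ss}$ and $u=\dim E^{uu}$. The proof rests on two propositions, which are proved in Sections \ref{s.structure} and \ref{s.index}.

A \emph{center arc} is a $C^1$ immersion $I$ of a nondegenerate compact interval, tangent to $E^c$. Its length is $|I|$. By Peano's theorem, center arcs of every length leave every point in both directions. We call $I$ \emph{stable} if $|f^n(I)|\to0$ as $n\to+\infty$, and \emph{unstable} if this holds as $n\to-\infty$. The following sets replace the ones defined in \cite{SV} through the center foliation:
\begin{align*}
\cA&=\{x\in M:\text{ every center arc starting at $x$ is unstable}\},\\
\cR&=\{x\in M:\text{ every center arc starting at $x$ is stable}\}.
\end{align*}

A \emph{$cu$-manifold} is a connected $(u+1)$-manifold $\Sigma$ with a $C^1$ immersion $\iota:\Sigma\to M$ tangent to $E^{cu}$. It is \emph{complete} if the induced metric is complete. In place of coherence we use the weak integrability theorem of Brin, Burago and Ivanov \cite[Proposition 3.4]{BBI}: \emph{if $\dim E^c=1$, a complete $cu$-manifold passes through every point.} Their construction saturates center curves by strong unstable leaves and needs only pointwise domination.

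A compact invariant set $Y$ has \emph{local product structure} if for every $\eps>0$ and any two sufficiently close $x,y\in Y$, some point of $Y$ stays $\eps$-close to $x$ in the past and to $y$ in the future. If $Y\ne\emptyset$ and the map is expansive, then $Y$ is a Smale space \cite{Re}. It therefore has the POTP, and there is $q\ge1$ such that
\begin{equation}\label{e.per}
\lim_{n\to\infty,\ q\mid n}\ \frac1n\log\#\Fix(f^n|Y)=h(Y),
\end{equation}
where $h(Y)$ is the topological entropy on $Y$ (see \cite[Chapter 7]{Ru}). In particular $Y$ contains periodic points.

\begin{proposition}\label{p.structure}
The following statements hold, as do the symmetric ones for $f^{-1}$.
\begin{enumerate}
\item $\cA$ is a compact invariant attracting set, possibly empty, disjoint from $\cR$. If $\cR=\emptyset$ then $\cA=M$.
\item $\cA$ is laminated by the unstable sets of its points. The leaves are complete $cu$-manifolds homeomorphic to $\R^{u+1}$. A $cu$-manifold which meets $\cA$ is immersed in one leaf.
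\item $\cA$ has local product structure, and its basin is $\bigcup_{x\in\cA}\cW^{ss}(x)$. The local stable set of $x\in\cA$ is a neighborhood of $x$ in $\cW^{ss}_{loc}(x)$.
\item Every complete $cu$-manifold meets $\cA\cup\cR$.
\end{enumerate}
\end{proposition}

Thus $f$ is topologically Anosov, and has the POTP, as soon as $\cA$ or $\cR$ is empty.

We say that $f$ is \emph{oriented} if the three bundles are oriented and $Df$ preserves the orientations. This can be achieved by lifting an iterate to a connected finite cover. The lift is still expansive, and $\cA$ and $\cR$ are replaced by their preimages.

The second proposition concerns the cohomological Conley index \cite{Mr1,FRi}. A compact set $N$ is \emph{isolating} for a continuous map $F$ of a manifold if the union $Z$ of the full orbits contained in $N$ lies in the interior of $N$. Then $Z$ is an \emph{isolated invariant set}. Its index consists of finite-dimensional real vector spaces $CH^k(Z)$ with automorphisms $\chi_k$. The index vanishes if $Z=\emptyset$. It equals $(H^k(Z;\R),F^*)$ if $F$ is a homeomorphism of a closed manifold $Z$. It is constant along a homotopy for which $N$ remains isolating. We write $b_k(Z)=\dim CH^k(Z)$, and $r_k(Z)$ for the spectral radius of $\chi_k$ (zero if $b_k(Z)=0$).

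\begin{proposition}\label{p.index}
Assume that $f$ is oriented. Let $\pi:\hat M\to M$ be a covering, $F$ a diffeomorphism of $\hat M$ lifting $f$, and $Z$ an isolated invariant set of $F$.
\begin{enumerate}
\item If $k\notin\{u,u+1\}$, then $r_k(Z)\le\lambda\max\{r_u(Z),r_{u+1}(Z)\}$.
\item If $r_u(Z)\le1$ and $r_{u+1}(Z)\le1$, then $F$ has at most $b_{u+1}(Z)$ fixed points in $Z\cap\pi^{-1}(\cA)$, and at most $b_u(Z)$ in $Z\cap\pi^{-1}(\cR)$.
\end{enumerate}
\end{proposition}

We first treat nilmanifolds. In the next three lemmas $f$ is oriented and $M$ is identified, by a homeomorphism, with $\Gamma\backslash G$. Here $G$ is a simply connected nilpotent Lie group and $\Gamma$ is a lattice.

By Malcev's theorem, a lift $\tilde f:G\to G$ determines an automorphism $L$ of $G$ with $L(\Gamma)=\Gamma$ and $\tilde f(\gamma x)=L(\gamma)\tilde f(x)$ for $\gamma\in\Gamma$. The map $\beta(x)=L(x)^{-1}\tilde f(x)$ is $\Gamma$-invariant, hence bounded. So
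$$\tilde f_t(x)=L(x)\exp(t\log\beta(x)),\qquad 0\le t\le1,$$
is an equivariant homotopy from $L$ to $\tilde f$. Split the Lie algebra as $\g=\g^-\oplus\g^0\oplus\g^+$ according to whether the eigenvalues of $L$ have modulus less than, equal to or greater than one. Put $m_0=\dim\g^0$ and $m_+=\dim\g^+$. The eigenvalues do not depend on the lift, since inner automorphisms act trivially on the successive quotients of the lower central series.

\begin{lemma}\label{l.neutral}
We have $m_0\le1$.
\end{lemma}

\begin{proof}
By Nomizu's theorem \cite{No}, $H^*(M;\R)$ is the cohomology of the complex $\bigwedge\g^*$, and $f$ acts on it as $L$ does. Hence $r_k(M)\le\Lambda:=|\det L|_{\g^+}|$ for all $k$.

If $\mathfrak h\subset\g$ is a subalgebra, a volume form of $\g/\mathfrak h$ defines a closed element $\omega_{\mathfrak h}$ of $\bigwedge\g^*$, because $\mathfrak h$ acts on $\g/\mathfrak h$ with zero trace. If $\mathfrak h$ has a complementary subalgebra $\mathfrak h'$, then $\omega_{\mathfrak h}\wedge\omega_{\mathfrak h'}$ is a volume form, so $\omega_{\mathfrak h}$ is not exact. Taking $\mathfrak h=\g^-\oplus\g^0$ and $\mathfrak h=\g^-$, we obtain eigenvalues of modulus $\Lambda$ in degrees $m_+$ and $m_++m_0$. By Proposition \ref{p.index}(1) with $Z=M$, both degrees belong to $\{u,u+1\}$.
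\end{proof}

An eigenvalue of modulus one is therefore real. Replacing $f$ by $f^2$, we assume that $L$ is the identity on $H=\exp\g^0$. If $m_0=1$, then $\g^0=\ker(L-\mathrm{id})$ is a rational line, so $\Gamma\cap H\cong\Z$. In this case let $\Gamma_0$ be the subgroup of index two in $\Gamma\cap H$. If $m_0=0$, let $\Gamma_0$ be trivial. The maps $\tilde f_t$ commute with $\Gamma\cap H$ and induce maps $F_t$ of $\hat M=\Gamma_0\backslash G$. The map $F=F_1$ is a diffeomorphism lifting $f$.

\begin{lemma}\label{l.bounded}
The union $Z$ of the relatively compact orbits of $F$ is an isolated invariant set, with $CH^k(Z)\cong H^{k-m_+}(\Gamma_0\backslash H;\R)$ and $\chi_k=\pm\mathrm{id}$.
\end{lemma}

\begin{proof}
We show that a single compact set contains all the relatively compact full orbits of all the $F_t$. This is the estimate behind Franks' semiconjugacy \cite{F}, carried out modulo $H$. Such an orbit lifts to a sequence with $x_{n+1}=L(x_n)\beta_n$. The $\beta_n$ lie in a fixed compact set $B$, and $x_n\in HK$ for a compact set $K$ depending on the orbit.

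Let $G=G_1\supset G_2\supset\cdots$ be the lower central series. We find by induction compact sets $K_j$, independent of the orbit and of $t$, such that $x_n\in HK_jG_j$. The case $j=1$ is trivial. Given $K_j$, we work modulo $G_{j+1}$. Then $G_j$ is a central vector group, the sum of a subgroup of $H$ and a subspace $V$ on which $L$ is hyperbolic. Since $HV\cong H\times V$ is a closed subgroup, $V\cap HK'$ is compact whenever $K'$ is compact.

Write $x_n=h_nv_nk_n$ with $h_n\in H$, $v_n\in V$ and $k_n\in K_j$. Then
$$v_n\in HKK_j^{-1},\qquad v_{n+1}L(v_n)^{-1}\in H\,L(K_j)BK_j^{-1}.$$
So $(v_n)$ is a bounded pseudo orbit of a hyperbolic linear map, and its jumps have a uniform bound. Summing geometric series in the contracting and expanding directions gives a uniform bound for $v_n$. This provides $K_{j+1}$.

As $G$ is nilpotent and $\Gamma_0\backslash H$ is compact, we obtain the required compact set. Any compact neighborhood of it is isolating for every $F_t$, so the index of $Z$ can be computed with $F_0$. The splitting of $\g$ is compatible with the lower central series, so $(h,v,w)\mapsto h\exp v\exp w$ identifies $\hat M$ with $(\Gamma_0\backslash H)\times\g^-\times\g^+$. In these coordinates $F_0$ is the product of the identity, a linear contraction and a linear expansion. Its index is the stated one.
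\end{proof}

\begin{lemma}\label{l.nil}
One of the sets $\cA$ and $\cR$ is empty.
\end{lemma}

\begin{proof}
Otherwise both contain periodic points, and passing to an iterate we may assume that both contain fixed points. Let $p$ be a fixed point in $\cA\cup\cR$. Choose $\tilde f$ fixing a lift $\tilde p$ of $p$, and take $Z$ from Lemma \ref{l.bounded}. We have $r_k(Z)\le1$ and $b_k(Z)\le1$ for all $k$, so Proposition \ref{p.index}(2) applies.

If $m_0=1$, the points of $(\Gamma\cap H)\tilde p$ project to two distinct fixed points of $F$ over $p$, a contradiction. If $m_0=0$, then $b_k(Z)\ne0$ only for $k=m_+$. Taking $p\in\cA$ gives $m_+=u+1$, and taking $p\in\cR$ gives $m_+=u$. This is again a contradiction.
\end{proof}

We now consider a one-dimensional strong bundle. The next lemma adapts Hiraide's proof \cite{H2} of Newhouse's theorem \cite{N}, which is used in \cite{SV} in the presence of a foliation.

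\begin{lemma}\label{l.codim}
Assume that $f$ is oriented, $s=1$ and $\emptyset\ne\cA\ne M$. For every $\eps>0$ there is a complete $cu$-manifold which is disjoint from $\cA$ and lies in the $\eps$-neighborhood of $\cA$.
\end{lemma}

\begin{proof}
We may take $\eps$ much smaller than the size of the lamination charts. Let $\Phi(z,t)$ be the unit speed flow along $\cW^{ss}$. The basin of $\cA$ is open, so it is strictly larger than $\cA$. Hence, reversing the flow if necessary, there is $x\in\cA$ with $\Phi(x,t)\notin\cA$ for all small $t>0$. This property propagates along plaques to the leaf $\cL$ of $x$. For $z\in\cL$ put
$$\ell(z)=\inf\{t>0:\Phi(z,t)\in\cA\}\in(0,\infty].$$

Cover $\cA$ by finitely many charts whose strong stable segments are shorter than $\eps$. In each of them only the top plaque can contain points with $\ell\ge\eps$. We may thus identify $\cL$ with $\R^{u+1}$, and $x$ with the origin, so that $\ell<\eps$ outside a compact round ball $B$ centered at $x$.

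Take $0<t_0<\ell(x)$ and a complete $cu$-manifold $\iota:\Sigma\to M$ with $\iota(w_0)=\Phi(x,t_0)$. It misses $\cA$ by Proposition \ref{p.structure}(2). Consider
$$P=\{(z,t,w)\in\cL\times\R\times\Sigma:\ 0<t<\ell(z),\ \Phi(z,t)=\iota(w)\}.$$
By transversality the projection $P\to\cL$ is a local homeomorphism. There are uniform $r,r'>0$ with the following properties.
\begin{itemize}
\item Each $(z,t,w)\in P$ with $t\le\eps$ lies on a continuous section over the $r$-ball about $z$ in the leaf metric. The $\Sigma$-component of this section covers the $r'$-ball about $w$. Indeed, by completeness a disc of uniform size about $w$ is a graph along $\Phi$ over a neighborhood of $z$, and this graph cannot cross any plaque of $\cA$.
\item The height of this section tends uniformly to zero with $t$. Indeed, a limit of such discs is a $cu$-manifold through a point of $\cA$, so it lies in the plaque of that point.
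\end{itemize}

Each radius of $B$ can be cut into a bounded number of pieces of diameter less than $r$. So if $t_0$ is small, each radius lifts to $P$, starting at $(x,t_0,w_0)$, with height less than $\eps$. Outside $B$ the inequality $t<\ell<\eps$ is automatic, and the lift continues along the whole ray. Lifts under a local homeomorphism depend continuously on the path. We obtain a continuous section $\cL\to P$ of height less than $\eps$.

The image of its $\Sigma$-component contains the $r'$-ball about each of its points, hence is all of $\Sigma$. Therefore $\iota(\Sigma)$ lies in the $\eps$-neighborhood of $\cA$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t.main}.} Suppose that $\cA$ and $\cR$ are both nonempty. We contradict each condition in turn.

\noindent\textbullet\; Under (1), an iterate of $f$ has an oriented lift to a finite cover homeomorphic to a nilmanifold. This contradicts Lemma \ref{l.nil}.

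\noindent\textbullet\; A chain recurrent map of a connected manifold has no nonempty proper attracting set. This excludes (2).

\noindent\textbullet\; Both $\cA$ and $\cR$ contain periodic points. Their local stable sets have dimensions $s$ and $s+1$ respectively, which excludes (3).

\noindent\textbullet\; Under (4) we may assume that $f$ is oriented and, replacing it by $f^{-1}$ if necessary, that $s=1$. Lemma \ref{l.codim} with $\eps<\operatorname{dist}(\cA,\cR)$ contradicts Proposition \ref{p.structure}(4). Condition (5) implies (4).

\noindent\textbullet\; Under (6), every point has an open neighborhood homeomorphic to a product $D^s\times D^u$, whose slices are open pieces of local stable and unstable sets \cite{H1}. By the K\"unneth formula, the real local homology of $D^s$ at $a$ is concentrated in one degree $i(a)$, that of $D^u$ at $b$ in one degree $j(b)$, and $i(a)+j(b)=\dim M$. Thus $i$ is constant on $D^s$ and defines a locally constant function on $M$. But it equals $s$ on $\cA$ and $s+1$ on $\cR$. \qed

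\medskip
\noindent\textbf{Proof of Corollaries \ref{c.conj} and \ref{c.qa}.} We have shown that $M=\cA$ or $M=\cR$, so $f$ has the POTP. An expansive homeomorphism with the POTP on a torus or a nilmanifold is conjugate to a hyperbolic automorphism \cite{H1,D}. This gives the first corollary. By Ma\~n\'e \cite{M}, a quasi-Anosov diffeomorphism is expansive, and it is Anosov if all its periodic points have the same stable dimension. This gives the second. \qed

\section{Proof of Proposition \ref{p.structure}}\label{s.structure}

The assertions are not affected by taking iterates and finite covers, so we assume that $f$ is oriented. Fix $\kappa\ge1$ bounding $\|Df^{\pm1}\|$. By the Arzel\`a--Ascoli theorem, center arcs of bounded length subconverge to a center arc or a point, and the lengths of each fixed iterate converge as well.

The first lemma is a quantitative form of the subdivision argument of \cite[Section 3]{SV}.

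\begin{lemma}\label{l.convex}
There is a sequence $\eps_m\downarrow0$ such that, for every center arc $I$ and $0\le j\le n$,
$$|f^j(I)|\le\eps_{\min\{j,n-j\}}\,\big(1+|I|+|f^n(I)|\big).$$
\end{lemma}

\begin{proof}
Let $\eta_m$ be the supremum of $|J|$ over the center arcs with $|f^i(J)|\le\alpha_0$ for $|i|\le m$. Then $\eta_m\downarrow0$, since otherwise a limit arc would contradict expansiveness. Fix $m_1$ with $\eta_{m_1}<\alpha_0$.

Cut $I$ into consecutive arcs $I_1,\dots,I_k$ such that $\max_{0\le j\le n}|f^j(I_i)|\le\alpha_0$, with equality for $i<k$. Equality can only occur at a time within $m_1$ of $0$ or of $n$. Hence $|I_i|+|f^n(I_i)|\ge c:=\min\{1,\alpha_0\kappa^{-m_1}\}$ for $i<k$, and so $k\le(1+|I|+|f^n(I)|)/c$. Since $|f^j(I)|\le k\,\eta_{\min\{j,n-j\}}$, we may take $\eps_m=\eta_m/c$.
\end{proof}

The following consequences, and their analogues for $f^{-1}$, are immediate.
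\begin{enumerate}
\item[(a)] Either $|f^n(I)|\to\infty$, or $I$ is stable and $|f^n(I)|\le\eps_n(1+|I|)$ for all $n\ge0$. In particular, an arc which is a limit of stable arcs is stable.
\item[(b)] No center arc is both stable and unstable.
\item[(c)] If $|I_k|$ is bounded, $n_k\to+\infty$ and $f^{n_k}(I_k)$ converges to an arc $J$, then $J$ is unstable.
\end{enumerate}

Different center arcs may leave a point in the same direction, and we need to compare them. Consider the cones
\begin{align*}
C^{cu}&=\{v:2\|v^{ss}\|\le\max(\|v^c\|,\|v^{uu}\|)\},\\
C^{cs}&=\{v:2\|v^{uu}\|\le\max(\|v^c\|,\|v^{ss}\|)\}.
\end{align*}
If the orbits of $p$ and $q$ stay $\delta$-close to that of $x$ for some time, the vectors
\begin{equation}\label{e.diff}
v_j=\exp_{f^j(x)}^{-1}(f^j(q))-\exp_{f^j(x)}^{-1}(f^j(p))
\end{equation}
satisfy $\|v_{j+1}-Df\,v_j\|\le o(1)\|v_j\|$, uniformly as $\delta\to0$. So for small $\delta$, domination shows that $v_j\in C^{cu}$ implies $v_{j+1}\in C^{cu}$, and that $v_{j+1}\in C^{cs}$ implies $v_j\in C^{cs}$.

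\begin{lemma}\label{l.compare}
There is $\delta>0$ with the following property. Let $I$ and $J$ be center arcs leaving $x$ in the same direction, with $|J|\le|I|/2$ and $|f^n(I)|\le\delta$ for all $n\ge0$. Then $|f^n(J)|\le2|f^n(I)|$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $n$ be the first time at which the conclusion fails. Up to that time both arcs have length at most $2\kappa\delta$. Define $v_j$ by \eqref{e.diff}, where $p$ and $q$ are the terminal points of $I$ and $J$. Let $e_j$ be the initial unit tangent vector of $f^j(I)$. By uniform continuity of $E^c$,
$$v_j=\big(|f^j(J)|-|f^j(I)|\big)e_j+o(1)\big(|f^j(I)|+|f^j(J)|\big).$$
For small $\delta$, the vectors $v_0$ and $v_n$ thus lie in $C^{cu}\cap C^{cs}$. Moreover $v_0^c$ is a negative multiple of $e_0$, and $v_n^c$ is a positive multiple of $e_n$.

By invariance of the cones, every $v_j$ with $0\le j\le n$ lies in both. This means that $\|v_j^{ss}\|,\|v_j^{uu}\|\le\|v_j^c\|/2$. Then $v^c_{j+1}=(1+o(1))Df\,v^c_j$, so the sign cannot change, a contradiction.
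\end{proof}

Call an arc \emph{positive} or \emph{negative} according to its direction. Let $S^+$ be the set of points $x$ such that all positive arcs starting at $x$ are stable. Define $S^-$ with negative arcs, and $U^\pm$ with ``unstable'' in place of ``stable''. These sets are invariant, and
$$\cA=U^+\cap U^-,\qquad \cR=S^+\cap S^-.$$

\begin{lemma}\label{l.long}
If arbitrarily long stable positive arcs start at $x$, then $x\in S^+$. The same criterion holds for $S^-$ and $U^\pm$. In particular, the four sets are compact.
\end{lemma}

\begin{proof}
The hypothesis holds along the whole orbit of $x$. By (a) there is $\delta'>0$ such that all forward iterates of a stable arc of length $2\delta'$ are shorter than $\delta$. By Lemma \ref{l.compare}, every positive arc of length $\delta'$ starting on the orbit of $x$ is stable.

Suppose that a positive arc $J$ starting at $x$ is not stable. For large $n$ it has an initial subarc $J_n$ with $|f^n(J_n)|=\delta'$. This subarc is stable, so $\delta'\le\eps_n(1+|J|)$, which fails for large $n$. Compactness follows from the criterion and (a).
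\end{proof}

\begin{lemma}\label{l.pairs}
Both $(U^+,S^+)$ and $(U^-,S^-)$ are attractor--repeller pairs of $f$.
\end{lemma}

\begin{proof}
By (b), $U^+\cap S^+=\emptyset$. If $x\notin S^+$, some positive arc $I$ starting at $x$ satisfies $|f^n(I)|\to\infty$. Applying (c) to initial subarcs of $I$, we find arbitrarily long unstable positive arcs starting at any point of $\omega(x)$. Thus $\omega(x)\subset U^+$. In the same way, $x\notin U^+$ implies $\alpha(x)\subset S^+$. These properties characterize an attractor--repeller pair. The other sign is identical.
\end{proof}

We can now prove the four items of the proposition.

\smallskip
\noindent\emph{Item (1).} The set $\cA$ is the intersection of two attracting sets, and it misses $\cR$ by (b). If a stable arc $I$ exists, then $|f^{-n}(I)|\to\infty$. By Lemma \ref{l.long}, the midpoints of these arcs accumulate on $\cR$. Hence $\cR=\emptyset$ implies $S^\pm=\emptyset$, and then $U^\pm=M$.

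\smallskip
\noindent\emph{Items (2) and (3).} Being attracting, $\cA$ is saturated by $\cW^{uu}$. It also contains the terminal point $y$ of any center arc starting at $x\in\cA$. Indeed, extend the arc indefinitely in both directions. All its compact subarcs are unstable, so Lemma \ref{l.long} applies at $y$.

Curves tangent to $E^{uu}$ lie in leaves of $\cW^{uu}$, so a $cu$-manifold $\Sigma$ is subfoliated by strong unstable plaques. These have codimension one and are transverse to $E^c$. Hence each point of $\Sigma$ near a given $x\in\Sigma$ is reached from $x$ by a short strong unstable path followed by a short center arc. If $x\in\cA$, such points belong to $\cA\cap\cW^u(x)$. By connectedness, a $cu$-manifold meeting $\cA$ lies in $\cA$ and in a single unstable set.

For $x\in\cA$, let $D(x)$ be the disc of a fixed small radius about $x$ in a complete $cu$-manifold. By the previous paragraph and (a), the distances $d(f^{-n}(x),f^{-n}(z))$, for $z\in D(x)$, tend uniformly to zero as $n\to+\infty$. They are also uniformly small for all $n\ge0$ when $z$ is near $x$.

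If $y\in M$ is near $x$, then $\cW^{ss}_{loc}(y)$ meets $D(x)$ in a single point $z\in\cA$, which is near $x$. This gives the local product structure and the description of the basin. By expansiveness, $y=z$ if $y$ stays close to $x$ in the past, and $z=x$ if $y$ stays close to $x$ in the future. So the local unstable and stable sets of $x$ are neighborhoods of $x$ in $D(x)$ and in $\cW^{ss}_{loc}(x)$ respectively.

In particular the germ of $D(x)$ does not depend on any choice, and the product neighborhoods are lamination charts. Finally, $\cW^u(x)$ is the increasing union of a subsequence of the open discs $f^n(D(f^{-n}(x)))$. By Brown's theorem \cite{B} it is homeomorphic to $\R^{u+1}$.

\smallskip
\noindent\emph{Item (4).} Suppose that a complete $cu$-manifold $\Sigma$ misses $\cA\cup\cR$. It is saturated by $\cW^{uu}$, so it misses the basin of $\cR$ for $f^{-1}$. By Lemma \ref{l.pairs} it lies in $U^+\cup U^-$. It is connected and misses $U^+\cap U^-$, so it lies in one of these two sets. Take a center curve in $\Sigma$ of infinite length in both directions. All its compact subarcs are unstable, so by Lemma \ref{l.long} it lies in $\cA$, a contradiction. \qed

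\section{Proof of Proposition \ref{p.index}}\label{s.index}

We lift the metric and the bundles to $\hat M$, and keep the names $\cA$, $\cR$, $U^\pm$, $S^\pm$ for the preimages of these sets.

We recall how the index is computed \cite{FRi}. An isolated invariant set $Y$ has a \emph{filtration pair} $(N,N_0)$. This is a compact pair, which may be taken homeomorphic to a finite simplicial pair, such that $P=\overline{N\setminus N_0}$ is an isolating neighborhood of $Y$ and
$$F(P)\subset\operatorname{int}N,\qquad F(N_0)\cap P=\emptyset.$$
Then $F$ induces a map of $N/N_0$ which is constant near the base point. The index $(CH^k(Y),\chi_k)$ is the induced endomorphism of $H^k(N,N_0;\R)$ modulo its generalized kernel. When the fixed points of $F^n$ in $Y$ are isolated, the Lefschetz--Hopf theorem on $N/N_0$ gives
\begin{equation}\label{e.lef}
\sum_k(-1)^k\operatorname{tr}\chi_k^n=\sum_{p\in\Fix(F^n|Y)}\operatorname{ind}(F^n,p).
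\end{equation}
If $(Y_1,Y_2)$ is an attractor--repeller pair of $F|Y$, then both sets are isolated and there is an exact sequence, commuting with the automorphisms \cite{Mr2,FRi},
\begin{equation}\label{e.exact}
\cdots\to CH^k(Y_2)\to CH^k(Y)\to CH^k(Y_1)\to CH^{k+1}(Y_2)\to\cdots.
\end{equation}

There may be recurrence outside $\cA\cup\cR$, where the center behaves as at a saddle-node. We first show that the index does not detect it.

\begin{lemma}\label{l.null}
An isolated invariant set $Y$ contained in $U^+\cap S^-$ or in $U^-\cap S^+$ has zero index.
\end{lemma}

\begin{proof}
By symmetry we assume $Y\subset U^+\cap S^-$. Fix $m\ge1$ with $\eps_m<1/4$, and let $I$ be a positive arc with $|I|\le1$. By (a), $|F^m(I)|\le2\eps_m$ if $I$ ends in $Y$, and $|F^{-m}(I)|\le2\eps_m$ if $I$ starts in $Y$. By compactness the same holds, with the bound $1/2$, when $Y$ is replaced by a small neighborhood $V$.

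Take an isolating neighborhood $N$ of $Y$ with $N\cup F(N)\subset V$. Take $\tau>0$ such that $m\kappa^m\tau\le1/2$ and $N$ is isolating for every map $2\tau$-close to $F$. Let $\varphi^i_t$ be the flows of smooth vector fields converging uniformly to the positive unit vector field of $E^c$.

Suppose that the index of $Y$ is not zero. By homotopy invariance, $\varphi^i_\tau\circ F$ has a full orbit in $N$ for all large $i$. In the limit we obtain points $x_n\in N$, $n\in\Z$, and positive center arcs $I_n$ of length $\tau$ going from $F(x_{n-1})$ to $x_n$.

For $n\ge0$, the concatenation $J_n$ of $F^n(I_0),F^{n-1}(I_1),\dots,I_n$ is a positive arc ending at $x_n$. If $|J_n|\le1$, then
$$|J_{n+m}|\le|F^m(J_n)|+m\kappa^m\tau\le1.$$
Thus $|F^{jm}(I_0)|\le1$ for all $j\ge0$, and $I_0$ is stable by (a). The concatenation of $I_{-n},F^{-1}(I_{-n+1}),\dots,F^{-n}(I_0)$ starts in $F(N)$, and the same argument shows that $I_0$ is unstable. This contradicts (b).
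\end{proof}

Put $Z_{\cA}=Z\cap\cA$ and $Z_{\cR}=Z\cap\cR$. Split each of $Z\cap U^+$ and $Z\cap S^+$ by the pair $(U^-,S^-)$. By Lemma \ref{l.null} and \eqref{e.exact}, their indices are those of $Z_{\cA}$ and $Z_{\cR}$ respectively. Splitting $Z$ by $(U^+,S^+)$ now gives an exact sequence
\begin{equation}\label{e.AR}
CH^{k-1}(Z_{\cA})\to CH^k(Z_{\cR})\to CH^k(Z)\to CH^k(Z_{\cA})\to CH^{k+1}(Z_{\cR}).
\end{equation}

The next estimate is in the spirit of Shub--Williams \cite{SW} and Ruelle--Sullivan \cite{RS}, who found the entropy of an oriented basic set in the homology of its unstable dimension.

\begin{lemma}\label{l.gap}
If $Y\ne\emptyset$ is an isolated invariant set and $k\notin\{u,u+1\}$, then $r_k(Y)\le\lambda e^{h(Y)}$.
\end{lemma}

\begin{proof}
Take $N$, $N_0$ and $P$ as above, and let $P_n=\bigcap_{j=1}^nF^{-j}(P)$. The letter $C$ stands for constants independent of $n$.

\smallskip
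\noindent\emph{Claim 1: $r_k(Y)\le\limsup_n\big(\int_{P_n}\|\bigwedge^kDF^n\|\big)^{1/n}$.}

Choose open sets $O_1\supset P$ and $O_0\supset N_0$ with $F(O_1)\subset\operatorname{int}N$ and $F(O_0)\cap P=\emptyset$. Put $O=O_0\cup O_1$. A class in $H^k(N,N_0;\R)$ is represented by a closed form $\omega$ defined near $N$ and vanishing near $N_0$. Its image is represented by the form $T\omega$ equal to $F^*\omega$ on $O_1$ and to $0$ on $O_0$. The two definitions agree on the overlap, which $F$ sends into $N_0$. For $n\ge1$, the form $T^n\omega$ is continuous on $O$ and closed in the sense of Stokes' formula. It vanishes on $O_0$ and outside $P_n$, and $\|T^n\omega\|\le C\|\bigwedge^kDF^n\|$.

Let $\sigma$ be a smooth relative $k$-cycle of $(O,O_0)$. Take a smooth family of diffeomorphisms $g_a$ close to $g_0=\mathrm{id}$, with $a$ in a small Euclidean ball, such that $a\mapsto g_a(x)$ is a submersion for each $x$ in the support of $\sigma$. The integral of $T^n\omega$ over $g_a(\sigma)$ does not depend on $a$. Averaging over $a$ gives
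$$\Big|\int_\sigma T^n\omega\Big|\le C\int_O\|T^n\omega\|.$$
Letting $\omega$ and $\sigma$ run over bases of the cohomology and the homology of $(N,N_0)$ proves the claim.

\smallskip
For $E=E^{uu}$ or $E^{cu}$, put $J_n^E=|\det DF^n|_E|$. Decompose $\bigwedge^kT\hat M$ according to the splitting. Since $k\notin\{u,u+1\}$, each summand has at least one strong stable factor or fewer than $u$ strong unstable factors. Therefore
\begin{equation}\label{e.wedge}
\textstyle\|\bigwedge^kDF^n\|\le C\lambda^n\big(J_n^{E^{uu}}+J_n^{E^{cu}}\big).
\end{equation}
Fix a small $\delta>0$ and let $B_n(x)=\{y:d(F^j(x),F^j(y))<\delta\text{ for }0\le j\le n\}$.

\smallskip
\noindent\emph{Claim 2: $\int_{B_n(x)}J^E_n\le C$ for both bundles, uniformly in $x$.}

In the exponential chart at $x$, slice $B_n(x)$ by affine planes $Q$ parallel to $E_x$. For two distinct points of a slice, the vectors \eqref{e.diff} remain in $C^{cu}$ if $E=E^{cu}$, and remain outside $C^{cs}$ if $E=E^{uu}$. So $F^n(Q\cap B_n(x))$ is a uniformly Lipschitz graph over a bounded subset of $E_{F^n(x)}$, and it has bounded volume. The projection onto $E$ along the complementary invariant bundle is bounded and commutes with $DF$. Hence the Jacobian of $F^n|Q$ is at least $J_n^E/C$. The claim follows from the area formula and Fubini's theorem.

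\smallskip
\noindent\emph{Claim 3: for each $\eta>0$, the set $P_n$ is covered by $Ce^{n(h(Y)+\eta)}$ sets $B_n(x)$.}

For some large $m$, cover $Y$ by at most $e^{m(h(Y)+\eta)}$ open sets whose iterates up to time $m$ have diameter less than $\delta$. Let $V$ be their union. Since $P$ isolates $Y$, there is $n_0$ such that $F^j(P_n)\subset V$ for $n_0\le j\le n-n_0$. Sort the points of $P_n$ by the open sets they visit at times $n_0,n_0+m,\dots$. At the boundedly many times left uncontrolled, sort them by a fixed finite cover of $P\cup F^{-1}(P)$ of mesh less than $\delta$. Each class lies in one $B_n(x)$, which proves the claim.

\smallskip
The three claims and \eqref{e.wedge} give $r_k(Y)\le\lambda e^{h(Y)+\eta}$ for every $\eta>0$.
\end{proof}

\begin{lemma}\label{l.sign}
For $n\ge1$, a fixed point of $F^n$ has index $(-1)^{u+1}$ if it lies in $\cA$, and $(-1)^u$ if it lies in $\cR$.
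\end{lemma}

\begin{proof}
Fixed points of $F^n$ are isolated, by expansiveness. For an orientation preserving local homeomorphism $g$ of $\R^m$, the identity $\mathrm{id}-g=-(\mathrm{id}-g^{-1})\circ g$ gives $\operatorname{ind}(g,p)=(-1)^m\operatorname{ind}(g^{-1},p)$.

Let $p\in\cA$. The disc $D(p)$ and the strong stable plaques give local coordinates $(z,w)\in D(p)\times\R^s$ in which $F^n(z,w)=(g(z),\psi(z,w))$, with $\|\psi(p,w)\|<\|w\|$ for $w\ne0$. The homotopy $(g,t\psi)$ creates no new fixed points, so $\operatorname{ind}(F^n,p)=\operatorname{ind}(g,p)$. The point $p$ is asymptotically stable for $g^{-1}$, so $\operatorname{ind}(g^{-1},p)=1$. Thus the index is $(-1)^{u+1}$.

If $p\in\cR$, the same argument gives $\operatorname{ind}(F^{-n},p)=(-1)^{s+1}$. Since $\dim M=s+u+1$, we get $\operatorname{ind}(F^n,p)=(-1)^u$.
\end{proof}

We now finish the proof of Proposition \ref{p.index}. If $Z_{\cA}$ and $Z_{\cR}$ are both empty, the index of $Z$ vanishes by \eqref{e.AR} and there is nothing to prove. Otherwise let $\rho=e^{h(Z_{\cA}\cup Z_{\cR})}$, and call an eigenvalue \emph{large} if its modulus exceeds $\lambda\rho$.

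By Lemma \ref{l.gap}, the indices of $Z_{\cA}$ and $Z_{\cR}$ have large eigenvalues only in degrees $u$ and $u+1$. The sequence \eqref{e.AR} then has three consequences:
\begin{itemize}
\item $r_k(Z)\le\lambda\rho$ for $k\notin\{u,u+1\}$.
\item The large eigenvalues of $CH^{u+1}(Z_{\cA})$ occur, with multiplicity, in $CH^{u+1}(Z)$, because $CH^{u+2}(Z_{\cR})$ has none.
\item The large eigenvalues of $CH^{u}(Z_{\cR})$ occur, with multiplicity, in $CH^{u}(Z)$, because $CH^{u-1}(Z_{\cA})$ has none.
\end{itemize}

Since $Z$ is isolated, $Z_{\cA}$ and $Z_{\cR}$ inherit the local product structure of $\cA$ and $\cR$. So \eqref{e.per} holds for $F$ on their union, for some $q$. By recurrence of rotations on a torus, there are arbitrarily large multiples $n$ of $q$ such that $\mu^n$ has positive real part for every eigenvalue $\mu$ of the two indices.

For such $n$, apply \eqref{e.lef} and Lemma \ref{l.sign}. Degree $u$ contributes a nonpositive term to $\#\Fix(F^n|Z_{\cA})$, and degree $u+1$ contributes a nonpositive term to $\#\Fix(F^n|Z_{\cR})$. Dropping these terms, we obtain
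\begin{align*}
\#\Fix(F^n|Z_{\cA})&\le b_{u+1}(Z)\,r_{u+1}(Z)^n+C(\lambda\rho)^n,\\
\#\Fix(F^n|Z_{\cR})&\le b_{u}(Z)\,r_{u}(Z)^n+C(\lambda\rho)^n.
\end{align*}
By \eqref{e.per}, the $n$-th root of the sum of the left-hand sides tends to $\rho$. Hence $\rho\le\max\{r_u(Z),r_{u+1}(Z)\}$, which proves item (1).

Under the hypothesis of item (2) we get $\rho\le1$, so the error terms tend to zero. Every fixed point of $F$ is fixed by $F^n$, and letting $n\to\infty$ gives the two bounds. \qed

\end{document}
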